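# On Ext-Quivers of Blocks of Arbitrary Weight for Symmetric Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a $p$-block of weight $w$ of a symmetric group we attach a hyperplane arrangement in $\mathbb R^w$. Its chambers that are sufficiently far from the diagonals label simple modules, and these account for all but a proportion $16w^2/(p-1)$ of the simple modules of the block. For each of them we determine, in characteristic $p$, the decomposition numbers, all neighbours in the Ext-quiver, and the Loewy layers of the projective cover. They are given by the vertices, the facets and the $h$-polynomials of the faces of the chamber. In weight 2 we describe the whole quiver of every block in odd characteristic. For $p\geq5$, this graph determines the block up to Scopes equivalence and conjugation.

**MR Subject Classification:** primary 20C20, 20C30; secondary 20C08, 52C35

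## 1 Introduction

Let $F$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a block of $F\mathfrak S_n$ of weight $w$ with core $\kappa$. We ask how the Ext-quiver of $B$ can be read off from $w$ and $\kappa$.

For $w=2$, much is known by work of Scopes [S2], Richards [R] and Chuang–Tan [CT1]. Danz and Erdmann [DE] determined the quivers when $\kappa$ is a hook. They left open a description for all cores, and expected that it would separate the Morita equivalence classes, as in Sambale's conjecture [Sa]. Beyond weight 2 there are results for weight 3 [FT] and for Rouquier blocks [CT2]. James's conjecture, that for $w<p$ the decomposition numbers are those of the Hecke algebra in characteristic $0$, holds for $w\leq4$ [R, F1, F2] but is false in general [Wi].

Our first result applies to all weights and all cores. Display $\kappa$ on an abacus with $p$ runners, and let $p\theta_1<\dots<p\theta_p$ be the positions of the first gaps on the runners. A partition $\lambda$ of $B$ arises from $\kappa$ by moving a bead one step down $w$ times. Dividing the $w$ landing positions by $p$ and sorting them increasingly gives a point $x(\lambda)\in\mathbb R^w$. Consider the hyperplanes
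$$x_i=\theta_a\quad(1\leq i\leq w,\ 1\leq a\leq p),\qquad x_j-x_i=1\quad(1\leq i<j\leq w).$$
A *chamber* is a connected component of their complement, and its faces are those of its closure. A point $x$ is *$c$-separated* if $x_1<\dots<x_w$ and each of the $w+1$ components of $\mathbb R\setminus\{x_1,\dots,x_w\}$ contains at least $c$ of the $\theta_a$. A chamber is $c$-separated if its points are.

We shall see that every vertex of a 3-separated chamber $\Delta$ equals $x(\lambda)$ for a unique $\lambda$, and that the vertex with largest coordinate sum belongs to a $p$-regular partition. Let $D^\Delta$ be the simple module labelled by this partition, and $P^\Delta$ its projective cover. Different chambers give non-isomorphic modules.

**1.1 Theorem.** *Let $\Delta$ be a 9-separated chamber.*

*(a) For every partition $\lambda$ of $B$, the number $[S^\lambda:D^\Delta]$ is $1$ if $x(\lambda)$ is a vertex of $\Delta$, and $0$ otherwise.*

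*(b) For every simple $B$-module $D$, the space $\operatorname{Ext}^1_B(D^\Delta,D)$ is one-dimensional if $D\cong D^\Gamma$ for a chamber $\Gamma\neq\Delta$ sharing a facet with $\Delta$, and zero otherwise.*

*(c) The module $P^\Delta$ has Loewy length $2w+1$, and its Loewy and socle series coincide. Its composition factors are the $D^\Gamma$ with $\overline\Gamma\cap\overline\Delta\neq\emptyset$. If this face has codimension $d$ and $h$-polynomial $h$, then*
$$\sum_j\,[\operatorname{Rad}^j(P^\Delta)/\operatorname{Rad}^{j+1}(P^\Delta):D^\Gamma]\,q^j=q^d\,h(q^2).$$

**1.2 Corollary.** *In every block of weight $w\geq1$, Theorem 1.1 applies to a proportion of at least $1-16w^2/(p-1)$ of the simple modules. For these, the rows and columns of James's adjustment matrix are those of the identity matrix.*

Thus, if $p/w^2\to\infty$, then almost all simple modules satisfy James's conjecture, uniformly in the core. Their projective covers also have the Loewy length $2w+1$ conjectured by Martin. The theorem is empty for $p<9(w+1)$, and we have not optimized the constants.

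The closest earlier result is due to Chuang, Miyachi and Tan [CMT]. They describe generic canonical basis vectors of the Fock space by parallelotope tilings, and deduce the corresponding subgraph of the Ext-quiver of a $q$-Schur algebra over $\mathbb C$. Our Proposition 3.3 should be regarded as a version of their formula in terms of chambers. What Theorem 1.1 adds is the passage to characteristic $p$, the control of extensions with all simple modules, and the Loewy structure. A picture of this kind was anticipated by Chuang and Turner [CTu], and the formula in (c) also holds for the arrangement algebras of Braden–Licata–Proudfoot–Webster [BLPW].

In weight 2 we can treat the remaining simple modules as well. For $1\leq i<j\leq p$, call $(i,j)$ *close* if $\theta_j-\theta_i<1$, and *far* otherwise. The set $\pi$ of close pairs is Richards's pyramid [R]. Let $Q(\pi)$ be the graph with vertices $v_{ij}$ $(1\leq i<j\leq p)$ and $u_1,\dots,u_{p-1}$, and with the following edges whenever both ends exist:

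1. $v_{ij}$ is joined to $v_{i-1,j}$, and likewise to $v_{i,j+1}$, if the two pairs are both close or both far;
2. $v_{ij}$ is joined to $v_{i-1,j+1}$ if $(i,j)$ is close and $(i-1,j+1)$ is far;
3. $v_{i,i+1}$ is joined to $u_{i-1},u_i,u_{i+1}$ if $(i,i+1)$ is close;
4. $v_{i,i+2}$ is joined to $u_i,u_{i+1}$ if $(i,i+2)$ is far.

**1.3 Theorem.** *For $p\geq3$, a block of weight 2 with pyramid $\pi$ has Ext-quiver $Q(\pi)$. For $p\geq5$, two blocks of weight 2 have isomorphic Ext-quivers if and only if one is Scopes equivalent to the other or to its conjugate.*

So for $p\geq5$ the unlabelled quiver is a complete Morita invariant in weight 2, which confirms the expectation in [DE]. The second assertion fails for $p=3$. Contrary to a remark at the end of [DE, Section 4], the principal 3-blocks of $\mathfrak S_6$ and $\mathfrak S_7$ have isomorphic quivers: both are the complete bipartite graph $K_{2,3}$.

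The idea of the proofs is to let $\theta$ vary continuously, so that the block changes whenever $\theta$ crosses a wall; compare [We]. A chamber may collapse at a wall, and it does so precisely when its simple module has a non-zero image in a block of smaller weight. This permits induction on $w$. Adjustment matrices have been compared under branching before [F1, F2]. The further ingredient here is Lemma 2.6, which shows that a module cannot be invisible at too many walls.

Section 2 collects background and proves this lemma. Section 3 studies chambers at a wall and treats characteristic $0$. In Section 4 we prove Theorem 1.1 and Corollary 1.2, and in Section 5 we prove Theorem 1.3. The graph theory needed there is in the Appendix.

## 2 Notation and Preliminaries

**2.1 Grothendieck groups.** Let $\mathcal H_n$ be the Hecke algebra of $\mathfrak S_n$ over $\mathbb C$ at a primitive $p$th root of unity. Its Specht, simple and projective indecomposable modules are denoted by $S_0^\lambda,D_0^\mu,P_0^\mu$, and those of $F\mathfrak S_n$ by $S^\lambda,D^\mu,P^\mu$. The decomposition map identifies the two Grothendieck groups, so that
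$$[S_0^\lambda]=[S^\lambda],\qquad [D_0^\mu]=\sum_\nu a_{\mu\nu}[D^\nu].$$
The *adjustment matrix* $(a_{\mu\nu})$ is unitriangular with entries in $\mathbb N_0$.

The *character* of a projective module $P$ is $\operatorname{ch}P=\sum_\lambda\dim\operatorname{Hom}(P,S^\lambda)\,\lambda$, and likewise for $\mathcal H_n$. It determines $P$, and $\operatorname{ch}P^\nu=\sum_\mu a_{\mu\nu}\operatorname{ch}P_0^\mu$. Characters and classes are paired by $\langle\operatorname{ch}P,[N]\rangle=\dim\operatorname{Hom}(P,N)$, and this pairing is the same for both algebras.

**2.2 Branching.** We refer to [K, Br, LLT, CR]. The functors $e_r$ and $f_r$ of $r$-restriction and $r$-induction are exact and biadjoint, as are their divided powers. They act on Specht classes and characters by removing and adding nodes of residue $r$. They turn the sum $V$ of the complexified Grothendieck groups into the basic representation of $\widehat{\mathfrak{sl}}_p$, whose weight spaces are the blocks.

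Let $M$ be $e_r$ or $f_r$, with adjoint $M^*$, and let $D$ be simple.

- **(B1)** If $MD\neq0$, then its head and socle are simple and isomorphic. If also $M^2D=0$, then $MD$ is simple.
- **(B2)** Suppose that $MD=0$, and let $k$ be maximal with $(M^*)^kD\neq0$. Then $(M^*)^{(k)}D$ is simple, and $M^{(k)}$ takes it back to $D$.
- **(B3)** Whether $MD=0$, and the label of the simple module in (B2), are the same for $D^\mu$ and $D_0^\mu$.

**2.3 The canonical basis.** The Fock space is the $\mathbb Q(q)$-space with basis all partitions. One has $f_r^{(m)}\lambda=\sum_\mu q^{N}\mu$, where $\mu$ arises by adding $m$ nodes of residue $r$. Each added node contributes to $N$ the number of addable $r$-nodes of $\mu$ above it, minus the number of removable $r$-nodes of $\lambda$ above it.

The submodule $V_q$ generated by $\emptyset$ has a bar involution, which inverts $q$ and commutes with the $f_r$. Cores are bar-invariant vectors of $V_q$. Suppose that a bar-invariant vector of $V_q$ has coefficients in $\mathbb Z[q]$ and is congruent to a partition $\mu$ modulo $q$. Then $\mu$ is $p$-regular, and the vector is the canonical basis vector $G(\mu)$ [LLT]. By Ariki's theorem [A], it specializes to $\operatorname{ch}P_0^\mu$ at $q=1$.

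By [BK], the algebra $F\mathfrak S_n$ is graded. The columns of its graded decomposition matrix $\mathsf D$ are $\sum_\mu a_{\mu\nu}(q)G(\mu)$, where $a_{\mu\nu}(q)\in\mathbb N_0[q^{\pm1}]$ specializes to $a_{\mu\nu}$. Its graded Cartan matrix is $\mathsf D^{t}\mathsf D$.

**2.4 Abacus displays.** From now on $\theta\in\mathbb R^p$ need not be increasing. We call $\theta$ *regular* if $\theta_a-\theta_b\notin\mathbb Z$ for $a\neq b$. The set $\theta_a+\mathbb Z$ is *runner $a$*.

Given partitions $\lambda^1,\dots,\lambda^p$ of total size $w$, place beads at $\theta_a+\lambda^a_i-i$ for $i\geq1$. The union of the runners is order isomorphic to $\mathbb Z$, so this displays a partition $\lambda$ of weight $w$. These partitions form a block $B(\theta,w)$, and every block arises in this way. The coordinates of $x(\lambda)$ are the numbers $\theta_a+j-i$, where $(i,j)$ is a node of $\lambda^a$. When $\theta$ varies, the symbol $\lambda$ refers to a fixed tuple $(\lambda^1,\dots,\lambda^p)$.

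**2.5 Walls.** A *wall point of type $(a,b,k)$* is a point $\theta^0$ such that $\theta_b^0-\theta_a^0=k\in\mathbb N_0$ and no other pair of coordinates has integral difference. All paths below consist of regular points, apart from finitely many crossings at wall points.

Let $\theta$ be regular and near $\theta^0$, and set $\varepsilon=\theta_b-\theta_a-k$. Let $\theta^\times$ be a nearby point with the opposite sign of $\varepsilon$. Let $\theta'$ be obtained from $\theta$ by replacing $\theta_a,\theta_b$ by $\theta_a-1,\theta_b+1$.

The positions on runners $a$ and $b$ come in adjacent pairs, which we call *rungs*. Moving a bead along a rung from $a$ to $b$ adds a node of a fixed residue $r$ if $\varepsilon>0$, and removes one if $\varepsilon<0$. Let $M$ be $f_r$ or $e_r$ accordingly, and put $T=(M^*)^{(k)}$. Then
$$M:B(\theta,w)\text{-mod}\to B(\theta',w-k-1)\text{-mod},\qquad T:B(\theta,w)\text{-mod}\to B(\theta^\times,w)\text{-mod}.$$
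Blocks of negative weight are zero. The functors $T$ for the two sides are adjoint. By (B2), $T$ gives a bijection between the simple modules killed by $M$ on the two sides. By adjunction, it preserves $\operatorname{Ext}^1$ between them.

A rung is *single* if it carries exactly one bead. If no single rung of $\lambda$ has its bead on $a$, then $M\lambda=0$ and $T\lambda=\lambda$.

If exactly one does, then there are $k+2$ single rungs, which we number $0,\dots,k+1$ by increasing position. Let $\lambda_t$ have the bead of rung $t$ on $a$ and the other $k+1$ beads on $b$. Let $\lambda'$ have all $k+2$ beads on $b$. Then
$$M\lambda_t=\lambda',\qquad M\lambda'=0,\qquad M^*\lambda'=\sum_t\lambda_t,\qquad T\lambda_t=\sum_{s\neq t}\lambda_s.\tag{1}$$

Let $z$ be a class in $B(\theta,w)$. We say that $z$ *vanishes at $(a,b,k)$* if there is a path from $\theta$ to a point near a wall point of that type with the following property: carried along the path by the maps $T$, the class $z$ is killed by $M$ at each crossing and at the end.

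**2.6 Lemma.** *Let $w\geq1$. Suppose that the pairs $\{a,b\}$ such that $z$ vanishes at $(a,b,0)$ form a connected graph on $\{1,\dots,p\}$, and that $z$ vanishes at some $(a,b,1)$. Then $z=0$.*

*Proof.* Let $\operatorname{wt}(\theta,w)=\operatorname{wt}(\theta,0)-w\delta$ be the weight of $V$ belonging to $B(\theta,w)$, where $\delta$ is the null root. A crossing interchanges two adjacent runners. So the corresponding simple reflection maps $\operatorname{wt}(\theta+\gamma,m)$ to $\operatorname{wt}(\theta^\times+\gamma,m)$, for all $m$ and all $\gamma\in\mathbb Z^p$ with sum zero. Its usual lift to $V$ agrees up to sign with $T$ on classes killed by $M$.

Suppose that $z$ vanishes at $(a,b,k)$, and conjugate the last operator $M$ back along the path. This shows that $z$ is killed by the root space of the real root
$$\operatorname{wt}(\theta',w-k-1)-\operatorname{wt}(\theta,w).$$
After conjugating $z$ and all these root spaces along one further path, we may assume that $\theta_1<\dots<\theta_p<\theta_1+1$. The core is then empty, and the root is $\beta_{ab}+k\delta$. Here the $\beta_{ab}$ are the roots of the subalgebra $\mathfrak{sl}_p$ generated by the $e_r,f_r$ with $r\neq0$.

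For $k=0$ the weight of $z$ is orthogonal to the root, so the opposite root space kills $z$ too. By connectedness, $\mathfrak{sl}_p$ kills $z$. Hence the annihilator of $z$ in $\mathfrak{sl}_p\otimes t$ is an $\mathfrak{sl}_p$-submodule. It is non-zero by the last hypothesis, so it contains $e_0$. Thus every $e_r$ kills $z$. Since $V$ is irreducible and $w\geq1$, we get $z=0$. ∎

## 3 Chambers and Walls

**3.1 Vertices.** Let $\theta$ be regular, and let $\Delta$ be a 3-separated chamber. Its closure lies in a box $I_1\times\dots\times I_w$, where the $I_i$ are pairwise disjoint closed intervals between consecutive numbers $\theta_a$.

The coordinates of a point $y$ of the box fall into *chains*, that is, maximal progressions with difference $1$. A chain contains at most one $\theta_a$, its *anchor*. So the hyperplanes through $y$ are independent, and $\overline\Delta$ is a simple polytope.

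There are $w$ hyperplanes through $y$ precisely when every chain has an anchor. Equivalently, $y=x(\lambda)$, where $\lambda^a$ is the hook given by the chain through $\theta_a$. We identify $\lambda$ with this vertex. A vertex of a $c$-separated chamber is $(c-2)$-separated, and the $2^w$ chambers at a $c$-separated vertex are $c$-separated.

Along an edge, one segment of a chain is translated, so the coordinate sum is not constant. Let $n(\lambda,\Delta)$ be the number of edges of $\Delta$ leaving $\lambda$ along which this sum increases. Set
$$G_\Delta=\sum_\lambda q^{n(\lambda,\Delta)}\lambda,\qquad g_\Delta=\sum_\lambda\lambda,$$
where $\lambda$ runs over the vertices of $\Delta$. These expressions do not change while $\theta$ stays regular. Exactly one vertex has $n(\lambda,\Delta)=0$, namely the top one, and it determines $\Delta$.

Now let $\theta$ be near a wall point $\theta^0$ of type $(a,b,k)$. A vertex is *critical* if its limit at $\theta^0$ has all of $\theta_a^0,\theta_a^0+1,\dots,\theta_b^0$ among its coordinates.

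**3.2 Lemma.** *Let $\Delta$ be a $c$-separated chamber, where $c\geq3$.*

*(a) A non-critical vertex of $\Delta$ has no single rung with its bead on $a$.*

*(b) Suppose that $\Delta$ has a critical vertex. Then there are a $c$-separated chamber $\Delta'$ for $(\theta',w-k-1)$ and a non-empty set $K\subseteq\{0,\dots,k+1\}$ such that the critical vertices of $\Delta$ are the $\lambda_t$ with $t\in K$ and $\lambda'$ a vertex of $\Delta'$. Let $J=K$ if $\varepsilon>0$, and let $J$ be the complement of $K$ otherwise. Then*
$$n(\lambda_t,\Delta)=n(\lambda',\Delta')+|\{s\in J:s<t\}|+|\{s\notin J:s>t\}|.$$

*(c) If $|K|=k+2$, then all vertices are critical, and we say that $\Delta$ **collapses**. In all other cases $\Delta$ has a non-critical vertex, and we say that it **survives**. Its inequalities then define a chamber $\Delta^\times$ for $\theta^\times$. This has the same non-critical vertices, with the same values of $n$, and $K$ is replaced by its complement.*

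*(d) If $\lambda_t$ is a 3-separated critical vertex, then $\Delta\mapsto\Delta'$ is a bijection from the collapsing chambers at $\lambda_t$ to the chambers at $\lambda'$.*

*Proof.* At most two coordinates of $\theta^0$ coincide, so the intervals $I_i$ remain disjoint in the limit. Let $\Delta^0$ be the polytope defined at $\theta^0$ by the weak inequalities of $\Delta$. Every vertex of $\Delta$ tends to a vertex $y$ of $\Delta^0$, and near $y$ only the hyperplanes through $y$ matter.

Suppose that $\theta_a^0+t$ is not a coordinate of $y$, for some $0\leq t\leq k$. Then exactly $w$ hyperplanes pass through $y$. So $y$ gives one vertex $\lambda$, with the same edge directions, for either sign of $\varepsilon$. Moreover, $\lambda^a$ has at most $t$ columns and $\lambda^b$ has at most $k-t$ rows. This gives (a).

Otherwise, let $z_0,\dots,z_k$ be the coordinate functions with values $\theta_a^0,\dots,\theta_b^0$ at $y$. They do not depend on $y$, because the $I_i$ are disjoint. Put
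$$\eta_0=z_0-\theta_a,\qquad \eta_t=z_t-z_{t-1}-1\quad(1\leq t\leq k),\qquad\eta_{k+1}=\theta_b-z_k.$$
There are $w+1$ hyperplanes through $y$, and the only relation between their equations is $\sum_t\eta_t=\varepsilon$. Hence there are $k+2$ vertices of the arrangement near $y$. At the $t$th one, $\eta_t=\varepsilon$ and the other $w$ equations hold.

Suppose that the chain through $\theta_a^0$ runs from $\theta_a^0-u$ to $\theta_b^0+u'$. The single rungs of these vertices lie at
$$\theta_a^0-u-1,\qquad\theta_a^0,\ \dots,\ \theta_b^0-1,\qquad\theta_b^0+u',$$
and the $t$th vertex is $\lambda_t$. The point $x(\lambda')$ is obtained, in the limit, by deleting $z_0,\dots,z_k$. Let $K$ be the set of $t$ such that $\eta_t$ has the sign of $\varepsilon$ on $\Delta$. Then $\lambda_t\in\overline\Delta$ precisely when $t\in K$.

Consider the face of $\Delta^0$ on which all $\eta_t$ vanish. The remaining coordinates lie in intervals avoiding $\theta_a^0,\dots,\theta_b^0$. So the only effective conditions involving the $z_t$ compare them with $\theta_a^0-1$ and $\theta_b^0+1$, and no chain contains both of these numbers. The face is therefore the closure of a chamber with independent hyperplanes at each vertex, and it persists as a chamber $\Delta'$ for $\theta'$.

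Each of the open intervals cut out by a point of $\Delta'$ either keeps all its numbers $\theta_g$, or comprises at least two old intervals and loses at most two numbers. So $\Delta'$ is $c$-separated.

The $w-k-1$ edges at $\lambda_t$ along which all $\eta_s$ are constant have the same directions as the edges of $\Delta'$ at $\lambda'$. Along any other edge, some $\eta_s$ varies at the expense of $\eta_t$. Increasing $\eta_s$ increases the coordinate sum precisely when $s<t$. As $J=\{s:\eta_s>0\text{ on }\Delta\}$, this proves (b). The description of the hyperplanes at $\lambda_t$ also gives (d).

If $|K|=k+2$, then all $\eta_t$ tend to zero on $\Delta$. Otherwise they take both signs, and the strict inequalities of $\Delta$ can be solved near $y$ for every small $\varepsilon$, including $0$. Then $\Delta^0$ has full dimension, so it has a non-critical vertex. This proves (c). ∎

We shall often choose a point $x\in\Delta$ in general position and move $\theta$ so that no $\theta_a$ meets a coordinate of $x$. We call this *moving $\theta$ around $x$*. The chamber containing $x$ then survives every crossing and stays $c$-separated.

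**3.3 Proposition.** *If $\Delta$ is 3-separated, with top vertex $\mu$, then $\mu$ is $p$-regular and $G_\Delta=G(\mu)$.*

*Proof.* By 2.3, it suffices to show that $G_\Delta$ is a bar-invariant vector of $V_q$. We use induction on $w$, the case $w=0$ being clear.

Move $\theta$ around $x\in\Delta$ until both ends of each $I_i$ are very near $x_i$. The chamber is then the whole box. The ends of $I_i$ belong to two adjacent runners, which determine a residue $r_i$. By 2.3,
$$G_\Delta=f_{r_1}\cdots f_{r_w}\rho,\tag{2}$$
where $\rho$ is the core obtained by adding $1$ to each left end and subtracting $1$ from each right end. So the assertion holds in this position.

It remains to compare the two sides of a wall at which the chamber survives. Let $\Delta$ be on the side $\varepsilon<0$. We claim that
$$f_r^{(k)}G_\Delta=G_{\Delta^\times}+[m-1]\,f_r^{(k+1)}G_{\Delta'},\tag{3}$$
where $m=|K|$ and $[m-1]=\sum_{i=1}^{m-1}q^{m-2i}$. The last term is omitted if there is no critical vertex.

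Non-critical vertices contribute equally to both sides. For critical ones, 2.3 gives
$$f_r^{(k+1)}\lambda'=\sum_sq^s\lambda_s,\qquad f_r^{(k)}\lambda_t=\sum_{s>t}q^{s-t-1}\lambda_s+\sum_{s<t}q^{s-t+1}\lambda_s.$$
Put $n'=n(\lambda',\Delta')$. If $t$ is the $i$th element of $K$, then $n(\lambda_t,\Delta)=n'+t+m+1-2i$. Thus $\lambda_t$ contributes to the coefficient of $q^{n'+s}\lambda_s$ on the left of (3) the term $q^{m-2i}$ if $t<s$, and $q^{m+2-2i}$ if $t>s$.

For $s\in K$ these terms add up to $[m-1]$. For $s\notin K$ they add up to $[m-1]+q^{m-2l}$, where $l$ elements of $K$ are smaller than $s$. In this case $n(\lambda_s,\Delta^\times)=n'+s+m-2l$. This proves (3).

By induction, the last term of (3) is a bar-invariant vector of $V_q$. Moreover, $f_r^{(k)}$ is a bijection between the two weight spaces concerned, both in the Fock space and in $V_q$. Hence the assertion holds for $\Delta$ if and only if it holds for $\Delta^\times$. ∎

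We may now write $D^\Delta,P^\Delta,D_0^\Delta,P_0^\Delta$, and we have $\operatorname{ch}P_0^\Delta=g_\Delta$. By (1),
$$Mg_\Delta=|K|\,g_{\Delta'},\qquad\text{and}\qquad Tg_\Delta=g_{\Delta^\times}+(|K|-1)\,M^*g_{(\Delta^\times)'}\ \text{ if $\Delta$ survives}.\tag{4}$$
Again, terms involving $K$ are omitted if there is no critical vertex.

**3.4 Corollary.** *Let $\Delta$ be 3-separated.*

*(a) If $\Delta$ collapses, then $M^*P_0^{\Delta'}\cong P_0^\Delta$ and $MD_0^\Delta\cong D_0^{\Delta'}$.*

*(b) If $\Delta$ survives, then $MD_0^\Delta=0$ and $TD_0^\Delta\cong D_0^{\Delta^\times}$.*

*Proof.* (a) We have $M^*g_{\Delta'}=g_\Delta$ by (1). So $D_0^{\Delta'}$ occurs in $MD_0^\Delta$, by adjunction. Since $M^2\lambda_t=0$, this module is simple by (B1).

(b) The module $D_0^\Delta$ occurs in $S_0^\lambda$ for a non-critical vertex $\lambda$, and $M\lambda=0$. Hence $MD_0^\Delta=0$, and $TD_0^\Delta$ is simple. It pairs non-trivially with $g_{\Delta^\times}$, by adjunction and (4) applied to $\Delta^\times$. ∎

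## 4 Proofs of Theorem 1.1 and Corollary 1.2

**4.1 Proposition.** *If $\Delta$ is 3-separated, then $[D^\Delta]=[D_0^\Delta]$.*

*Proof.* We use induction on $w$, the case $w=0$ being clear. The class $z=[D_0^\Delta]-[D^\Delta]$ is that of an $F\mathfrak S_n$-module. Move $\theta$ around $x\in\Delta$. By Corollary 3.4(b) and (B3), at each crossing $Mz=0$, and $Tz$ is the corresponding difference for $\Delta^\times$.

It follows that $z$ vanishes at $(a,b,0)$ whenever no coordinate of $x$ lies between $\theta_a$ and $\theta_b$. It also vanishes at $(a,b,1)$ if $\theta_a,\theta_b<x_1$.

Now let $I_i=[\theta_a,\theta_b]$, and move both ends towards $x_i$. Here the chamber collapses. By Corollary 3.4(a) and induction, $M[D_0^\Delta]=[D^{\Delta'}]$ is the class of a simple module. As $MD^\Delta\neq0$ by (B3), we get $Mz=0$. So $z$ vanishes at $(a,b,0)$ as well, and Lemma 2.6 gives $z=0$. ∎

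**4.2 Proposition.** *If $\Delta$ is 5-separated, then $\operatorname{ch}P^\Delta=g_\Delta$.*

*Proof.* In the position of (2), $g_\Delta$ is the character of a projective $F\mathfrak S_n$-module, which must be $P^\Delta$ by 2.1. So it suffices to pass from a surviving chamber $\Delta$ to $\Delta^\times$.

By (4), the projective module $TP^\Delta$ has character $g_{\Delta^\times}+mg_\Gamma$ for some $m\geq0$. Here $\Gamma$ is the collapsing chamber given by Lemma 3.2(d), and the term is absent if there is no critical vertex. Since $\Gamma$ shares a vertex with $\Delta^\times$, it is 3-separated.

By Proposition 4.1, $TP^\Delta$ has a direct summand $P^{\Delta^\times}\oplus(P^\Gamma)^{m}$. Every difference $\operatorname{ch}P^\mu-\operatorname{ch}P_0^\mu$ has non-negative coefficients. Hence $\operatorname{ch}P^{\Delta^\times}=g_{\Delta^\times}$. ∎

**4.3 Proposition.** *If $\lambda$ is a 4-separated vertex, then $[S^\lambda]=\sum_\Delta[D^\Delta]$, where $\Delta$ runs over the $2^w$ chambers at $\lambda$.*

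*Proof.* Call a simple $\mathcal H_n$-module *extra* if it is not of the form $D_0^\Delta$ with $\Delta$ 3-separated. By Propositions 3.3 and 4.1, it suffices to show that $S_0^\lambda$ has no extra composition factor. We use induction on $w$, starting with $w=0$, and first prove the following.

> $(*)$ Let $\theta$ be near a wall point, and let $\nu$ be a 3-separated vertex. Suppose that $\nu$ is non-critical, or that $\nu'$ is 4-separated. If $D$ is an extra factor of $S_0^\nu$, then $MD=0$ and $TD$ is extra.

Suppose that $MD\neq0$. Then $\nu$ is critical, and the factors of $MD$ are factors of $S_0^{\nu'}$. By induction and Lemma 3.2(d), one of them is $D_0^{\Delta'}$ for a collapsing chamber $\Delta$ at $\nu$. Corollary 3.4(a) and adjunction give $D\cong D_0^\Delta$, a contradiction. So $MD=0$. If $TD$ belonged to a 3-separated chamber, that chamber would survive, and $D$ would not be extra by Corollary 3.4(b). This proves $(*)$.

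Let $D$ be an extra factor of $S_0^\lambda$, and put $y=x(\lambda)$. Let $A_0,\dots,A_w$ be the sets of indices $g$ with $\theta_g$ in the successive components of $\mathbb R\setminus\{y_1,\dots,y_w\}$. If we move these $\theta_g$ within their components, then $y$ is fixed and $\lambda$ is never critical. So $D$ is carried to an extra factor of $S_0^\lambda$. Therefore $[D]$ vanishes at $(a,b,0)$ for $a,b$ in the same $A_i$, and at $(a,b,1)$ for $a,b\in A_0$.

Suppose that $y_i=\theta_a$ is an anchor. For $b\in A_{i-1}\cup A_i$, move $\theta_b$ towards $y_i$. Passing to $\lambda'$ merges the two components next to $y_i$, so $\lambda'$ is 4-separated. By $(*)$, $[D]$ vanishes at $(a,b,0)$.

Suppose instead that $y_i$ is not an anchor. Choose $b\in A_i$ and move $\theta_b$ towards $y_i$. This leads to a wall involving $\theta_b$ and the anchor of the chain of $y_i$. Again $\lambda'$ is 4-separated, so $MD=0$. Here $\lambda=\lambda_t$, where $\eta_t=0$ is the hyperplane $x_i=\theta_b$.

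Cross this wall. By (1), $TD$ is an extra factor of $S_0^{\lambda_s}$ for some $s\neq t$. The $i$th coordinate of $\lambda_s$ is the anchor $\theta_b$. The components cut out by $\lambda_s$ contain the numbers indexed by $A_i\setminus\{b\}$ and by the $A_j$ with $j\neq i$. Thus $\lambda_s$ is 3-separated, and it becomes 4-separated when the two components next to its $i$th coordinate are merged. The argument for anchors now shows that $[D]$ vanishes at $(b,g,0)$ for all $g\in A_{i-1}$.

In both cases $A_{i-1}$ and $A_i$ are linked, and every anchor is linked to its neighbours. Lemma 2.6 gives $[D]=0$, a contradiction. ∎

**4.4 Proposition.** *Let $\Gamma,\Delta$ be 5-separated chambers. Then $\operatorname{Ext}^1(D^\Gamma,D^\Delta)$ has dimension at most $1$. It is zero unless exactly one hyperplane separates $\Gamma$ and $\Delta$.*

*Proof.* We use induction on $w$, the case $w=0$ being clear. Suppose that the space is non-zero. Then $D^\Delta$ occurs in $P^\Gamma$, so $\Gamma$ and $\Delta$ share a vertex $y$, by Proposition 4.2.

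We may move $\theta$ simultaneously around points $x\in\Gamma$ and $\tilde x\in\Delta$. This does not change the set of separating hyperplanes. By 2.5, Corollary 3.4 and Proposition 4.1, it does not change the Ext-space either. We shall move to a wall with $k=0$ at which $\Gamma$ collapses. There $N=M^*D^{\Gamma'}$ has head and socle $D^\Gamma$, by (B1). As in [GKMM], we use the exact sequence
$$\operatorname{Hom}(\operatorname{Rad}N,D^\Delta)\to\operatorname{Ext}^1(D^\Gamma,D^\Delta)\to\operatorname{Ext}^1(D^{\Gamma'},MD^\Delta).\tag{5}$$
By Propositions 4.1 and 4.2, we also have
$$[N:D^\Delta]=\langle Mg_\Delta,[D_0^{\Gamma'}]\rangle.\tag{6}$$

*Case 1: $\Gamma$ and $\Delta$ lie in different boxes.* Choose an interval $I_i$ of $\Gamma$ that differs from the $i$th interval of $\Delta$. As the chambers share a vertex, $I_i$ contains no coordinate of $\tilde x$. Move its ends towards $x_i$. Then $\Gamma$ collapses and $\Delta$ survives, so the last term of (5) is zero.

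By (4) and (6), $[N:D^\Delta]\leq1$, with equality only if $\Delta'=\Gamma'$. In that case the two chambers have a common vertex $\lambda_t$, and they lie on the same side of $w-1$ of the hyperplanes through it. So exactly one hyperplane separates them.

*Case 2: $\Gamma$ and $\Delta$ lie in the same box.* Enlarge the box slightly, so that $y$ lies in its interior. Choose $x,\tilde x$ near $y$. After translating them in the direction $(1,\dots,1)$, we may assume that $x_1=\tilde x_1$. Move the ends of $I_1$ towards $x_1$. Both chambers collapse, and $\Gamma',\Delta'$ are separated by as many hyperplanes as $\Gamma,\Delta$. Since $MD^\Delta\cong D^{\Delta'}$, it suffices by induction to show that the first term of (5) is zero.

If $\Gamma\neq\Delta$, then $[N:D^\Delta]=0$ by (6). If $\Gamma=\Delta$, then $[N:D^\Gamma]=2$. So $D^\Gamma$ occurs just once in $\operatorname{Rad}N$, as its socle. A non-zero map $\operatorname{Rad}N\to D^\Gamma$ would split, and would force $[N]=2[D^\Gamma]$. However, let $\Sigma$ be the neighbour of $\Gamma$ across a facet given by an end of $I_1$. Then $\langle g_\Sigma,[N]\rangle=1$ by (4), which is a contradiction. ∎

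*Proof of Theorem 1.1.* Part (a) is Proposition 4.2.

Let $\Gamma$ and $\Delta$ be 5-separated. By 2.3 and Proposition 4.2, their columns in the graded decomposition matrix are $G_\Gamma$ and $G_\Delta$. So the graded multiplicity of $D^\Gamma$ in $P^\Delta$ is $\sum_\lambda q^{n(\lambda,\Gamma)+n(\lambda,\Delta)}$, summed over the vertices of $\Phi=\overline\Gamma\cap\overline\Delta$.

Suppose that $\Phi$ has codimension $d$. At each of its vertices the two chambers share the edges of $\Phi$, and their other $d$ edges point in opposite directions. Counting the vertices of a simple polytope by their number of increasing edges gives its $h$-polynomial. Hence the graded multiplicity is
$$q^d\,h(q^2).\tag{7}$$

Let $\Delta$ be 7-separated. By Propositions 4.2 and 4.3, the composition factors of $P^\Delta$ are the $D^\Gamma$ with $\overline\Gamma\cap\overline\Delta\neq\emptyset$, and these $\Gamma$ are 5-separated. By (7), all factors of $\operatorname{Rad}(P^\Delta)$ have positive degree. Applying (7) to their projective covers, we see that all factors of $\operatorname{Rad}^2(P^\Delta)$ have degree at least $2$.

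So the factors of degree $1$, one for each facet of $\Delta$, lie in $\operatorname{Rad}(P^\Delta)/\operatorname{Rad}^2(P^\Delta)$. By Proposition 4.4, this layer contains nothing else. This proves (b).

If $\Delta$ is 9-separated, then the last conclusion applies to the projective cover of every composition factor of $P^\Delta$. By induction on $j$, the layer $\operatorname{Rad}^j(P^\Delta)/\operatorname{Rad}^{j+1}(P^\Delta)$ lies in degree $j$. Thus (7) gives the Loewy layers, and there are $2w+1$ of them.

Finally, $h$ is palindromic of degree $w-d$, and $P^\Delta$ is self-dual. So $\operatorname{Rad}^j(P^\Delta)\subseteq\operatorname{Soc}_{2w+1-j}(P^\Delta)$ is an inclusion of modules of equal length. This proves (c). ∎

*Proof of Corollary 1.2.* The assertion on the adjustment matrix follows from Propositions 4.1 and 4.2. For the count we may assume that $p-1>16w^2$. There are $\binom{p-8w-9}{w}$ boxes whose interior is 9-separated, and each contains a chamber.

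The number of simple $B$-modules is the coefficient of $t^w$ in $\prod_{i\geq1}(1-t^i)^{-(p-1)}$. The sum of the divisors of $m$ is at most $3^{m-1}$. Comparing logarithms, we see that this series is bounded coefficientwise by $(1-3t)^{-(p-1)/3}$. So the proportion is at least
$$\prod_{i=0}^{w-1}\frac{p-8w-9-i}{p-1+3i}\ \geq\ 1-\frac{10w^2+6w}{p-1}\ \geq\ 1-\frac{16w^2}{p-1}.\qquad∎$$

## 5 Blocks of Weight Two

Let $p\geq3$, $w=2$ and $\theta_1<\dots<\theta_p$. Write $\langle i,j\rangle$ for the partition with $\lambda^i=\lambda^j=(1)$. Write $\langle i^+\rangle$ and $\langle i^-\rangle$ for those with $\lambda^i=(2)$ and $\lambda^i=(1^2)$.

**5.1 Walls in weight two.** At a wall with $k\geq2$ we have $M=0$, and $T$ is a Scopes equivalence [S1]. A wall of type $(i,j,1)$ gives a $(2:1)$-pair, whose exceptional partitions $\lambda_0,\lambda_1,\lambda_2$ are $\langle j^-\rangle,\langle i,j\rangle,\langle i^+\rangle$. By [S2] and [DE, Lemma 3.8, Theorem 3.9], the following hold on either side.

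- The modules $S^{\lambda_t}$ are multiplicity-free. Exactly one simple module $E$ occurs in all three, and it is the only one not killed by $M$.
- For a simple module $D$, the space $\operatorname{Ext}^1(E,D)$ is one-dimensional if $D$ occurs in exactly two of the $S^{\lambda_t}$, and zero otherwise.

For a simple module $D\not\cong E$, put $m_t=[S^{\lambda_t}:D]$, and let $m_t^\times$ be the corresponding multiplicity of $TD$ on the other side. By (1), $m_t+m_t^\times$ does not depend on $t$. By the first fact, either all these multiplicities are zero, or $D$ and $TD$ occur for complementary non-empty sets of indices $t$.

*Proof of Theorem 1.3.* Put $n_{ij}=v_{ij}$ for $i<j$, and put $n_{ii}=u_{i-1}+u_i$ and $n_{i+1,i}=-u_i$. Symbols $u,v$ with indices out of range are zero. We claim that the simple modules can be labelled so that the quiver is $Q(\pi)$ and, for every far pair $(i,j)$,
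$$\begin{aligned}
[S^{\langle i,j\rangle}]&=v_{ij}+v_{i-1,j}+v_{i,j+1}+v_{i-1,j+1}+\delta_{j,i+1}u_i,\\
[S^{\langle i^+\rangle}]&=v_{ij}+v_{i-1,j}+n_{i,j-1}+n_{i+1,j-1}&&\text{if $j$ is minimal with $(i,j)$ far},\\
[S^{\langle j^-\rangle}]&=v_{ij}+v_{i,j+1}+n_{i+1,j}+n_{i+1,j-1}&&\text{if $i$ is maximal with $(i,j)$ far}.
\end{aligned}\tag{8}$$
Take $\theta$ in general position, and follow the path $s\theta$ as $s$ decreases from a large value to $1$.

At the start all pairs are far, and the block is Scopes equivalent to a Rouquier block. By [CT2], its simple modules are labelled by $(p-1)$-tuples of partitions of total size $2$, and edges correspond to moving one node to an adjacent component. For $j\geq i+2$, let $v_{ij}$ have its nodes in components $i$ and $j-1$. Let $v_{i,i+1}$ and $u_i$ be the two labels concentrated in component $i$, where $v_{i,i+1}$ is the one occurring in $S^{\langle i^+\rangle}$. Then the quiver is $Q(\emptyset)$, and (8) is the weight-2 case of the decomposition formula in [CT2].

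Along the path, pairs become close one at a time. When $(i,j)$ is about to do so, all three lines of (8) apply, and $E=v_{ij}$. We carry the other labels across by $T$, and call the new exceptional module $v_{ij}$ again. Edges not meeting $v_{ij}$ are unchanged.

By 5.1, the new neighbours of $v_{ij}$ are the modules that occur in exactly one line of (8). These are
$$v_{i-1,j+1},\ v_{i,j-1},\ v_{i+1,j}\quad\text{if } j\geq i+2,\qquad v_{i-1,j+1},\ u_{i-1},\ u_i,\ u_{i+1}\quad\text{if } j=i+1.$$
This agrees with the definition of $Q(\pi)$. Taking complements as in 5.1, we find that the new class of $S^{\langle i^+\rangle}$ is
$$v_{ij}+v_{i,j+1}+v_{i-1,j+1}+n_{i+1,j}.$$
This is the second line of (8) for $(i,j+1)$. The third line is symmetric, and non-exceptional Specht classes are unchanged. This proves the claim and the first assertion.

Two increasing points $\theta$ with the same pyramid are joined by a path that crosses only walls with $k\geq2$. Conjugation replaces $\pi$ by its mirror image $\pi^*=\{(p+1-j,p+1-i):(i,j)\in\pi\}$. Scopes equivalences and conjugation preserve quivers, so the second assertion follows from Proposition A.2. ∎

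## A The Graphs $Q(\pi)$

**A.1 Levels.** Write $a_i=v_{i,i+1}$, $b_i=v_{i,i+2}$ and $c_i=v_{i,i+3}$. We call $v_{ij}$ close or far if $(i,j)$ is. Give $u_i$ *level* $0$. Give $v_{ij}$ level $j-i$ if it is close, and $j-i-1$ if it is far. Every edge joins consecutive levels.

Let $v_{ij}$ have level $\ell\geq2$. Its lower neighbours are those of $v_{i,j-1},v_{i+1,j-1},v_{i+1,j}$ that have level $\ell-1$. There is always at least one. There is exactly one precisely when $v_{ij}$ is far while $v_{i,j-1}$ and $v_{i+1,j}$ are close.

Send $v_{ij}$ to $(i,j,0)\in\mathbb Z^3$ if it is far, and to $(i-1,j+1,1)$ if it is close. Edges between these vertices become unit segments, and the level becomes an affine function. It follows that two vertices of the same level $\ell\geq2$ have at most one common lower neighbour. It also follows that every subgraph $K_{2,3}$ contains some $u_i$, and so lies in levels at most $2$.

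**A.2 Proposition.** *Let $p\geq5$. If $\varphi:Q(\pi)\to Q(\tilde\pi)$ is an isomorphism, then $\tilde\pi\in\{\pi,\pi^*\}$.*

*Proof.* Suppose first that $p\geq7$. Every vertex of level $2$ or $3$ then has an upper neighbour, except for a close $v_{1j}$ with $v_{1,j+1}$ far, and its mirror image.

*Step 1: the first level.* It consists of the close $a_i$ and the far $b_i$, which we order as in $a_1,b_1,a_2,b_2,\dots$. Consecutive vertices have the following common neighbours.

| pair | common neighbours |
|---|---|
| $a_i,a_{i+1}$ | $u_i,u_{i+1},b_i$ |
| $a_i,b_i$ | $u_i,u_{i+1},c_{i-1}$ |
| $b_i,a_{i+1}$ | $u_i,u_{i+1},c_i$ |
| $b_i,b_{i+1}$ | $u_{i+1},a_{i+1},c_i$ |

All other pairs in level $1$ have at most two common neighbours. Call $a_1$ *loose* if both $a_1$ and $b_1$ have level $1$, and similarly for $a_{p-1}$. A loose vertex has valency $2$. The remaining vertices of level $1$ form a path $L$ under the relation of having three common neighbours, and $|L|\geq p-2$.

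*Step 2: $\varphi$ preserves level $1$ and each level $\geq3$.* Let $X$ be the set of vertices lying in a subgraph $K_{2,3}$. By the table, $X$ contains $L$ and all vertices of level $2$ with at least two lower neighbours. It also follows that every vertex of level at most $3$ is within distance $1$ of $X$. Hence, for $d\geq2$, level $d+2$ is the set of vertices at distance $d$ from $X$. Level $4$ is non-empty, so $\varphi$ preserves the parity of levels too.

A vertex of level $1$ outside $X$ is loose, say $a_1$. Then $a_2$ is far, since otherwise $u_1,u_2,a_1,b_1,a_2$ would span a $K_{2,3}$. So $a_1$ has a neighbour $u_1$ of valency $2$. In contrast, a vertex of level $3$ either has a neighbour of level $4$, or is $c_1$ or $c_{p-3}$ and has only neighbours of valency at least $3$. This distinguishes levels $1$ and $3$.

*Step 3: the labels in level $1$.* After replacing $\tilde\pi$ by its mirror image if necessary, $\varphi$ preserves the order of $L$. We show that the graph determines which vertices of $L$ carry the letter $b$.

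The first vertex is $b_1$ precisely when it has a neighbour of valency $1$ or shares two neighbours with a loose vertex. In that case its valency tells whether $a_2$ is far, and so determines the second letter. Otherwise $L$ begins with $a_1,a_2$. The last two letters are found in the same way.

Two consecutive inner vertices of $L$ both carry the letter $b$ precisely when they form the full set of neighbours of some vertex. Any vertex not yet decided carries the letter $b$ precisely when just two of its neighbours have all their own neighbours in level $1$.

The letters determine the indices. So $\varphi$ preserves all labels in level $1$.

*Step 4: the higher levels.* The vertices with all neighbours in level $1$ are those of level $0$, together with $b_1$ if it is close and $c_1$ is far, and similarly $b_{p-2}$. The first exception occurs precisely when two vertices have neighbour set $\{a_1,a_2\}$, and these are $u_1$ and $b_1$. Interchanging them is an automorphism. We may therefore assume that $\varphi$ preserves all levels.

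Suppose that $\varphi$ preserves the labels in levels $1,\dots,\ell$. Then $\pi$ and $\tilde\pi$ agree for $j-i\leq\ell+1$. Let $j-i=\ell+2$. If $(i,j-1)$ or $(i+1,j)$ is far, then so is $(i,j)$. Otherwise $(i,j)$ is far precisely when $v_{i+1,j-1}$ is the only lower neighbour of some vertex. So the pyramids agree for $j-i=\ell+2$. By A.1, vertices of level $\ell+1$ are determined by their lower neighbours, so $\varphi$ preserves their labels. By induction, $\tilde\pi=\pi$.

Finally, let $p=5$. There are 26 pyramids up to mirror images. For each graph, list in decreasing order the valencies in the smaller class of its bipartition. If the classes have equal size, take the lexicographically larger list. The lists

$$\begin{gathered}
6552,\quad 66333,\quad 65433,\quad 65422,\quad 55532,\quad 55443,\quad 55442,\\
653332,\quad 653322,\quad 644222,\quad 554433,\quad 553333,\quad 544432,\quad 544422,\quad 444442,\\
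5533322,\quad 5533222,\quad 5533221,\quad 5444321,\quad 5443322,\quad 5443222
\end{gathered}$$

occur once each. The list $554332$ occurs twice, for graphs with $0$ and $1$ vertices of valency $1$. The list $554322$ occurs three times, for graphs with $0$, $1$ and $2$ such vertices. So the 26 graphs are pairwise non-isomorphic. ∎
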